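\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb,geometry,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\Even}{\mathrm{Even}}
\newcommand{\Odd}{\mathrm{Odd}}
\newcommand{\OCC}[2]{\mathrm{OddCut}_{#1}(#2)}
\DeclareMathOperator{\dist}{dist}

\title{A short proof of the growth rate of odd cutsets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An odd cutset is a finite connected subset of $\Z^d$ with connected complement, all of whose boundary vertices are odd. Feldheim and Spinka showed that the number of odd cutsets with $n$ boundary edges around the origin grows like $(2+o(1))^{n/2d}$, where $o(1)$ refers to $d\to\infty$. We give a short, self-contained proof of their theorem. It replaces their successive approximations by one averaging over $d$ periodic families of lines and one induction. It also improves the error term in the exponent from $O(d^{-1/2}\log^{3/2}d)$ to $O(d^{-1}\log d)$.
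\end{abstract}

\maketitle

\section{Introduction and results}

Let $d\ge2$ and regard $\Z^d$ as a graph in which points at Euclidean distance one are adjacent. A vertex is \emph{even} or \emph{odd} according to the parity of the sum of its coordinates. The \emph{boundary edges} of a set $S\subset\Z^d$ are the edges joining $S$ to its complement $S^c$. The set $S$ is \emph{odd} if each of these edges has its odd endpoint in $S$. It is a \emph{cutset} if it is finite and non-empty and both $S$ and $S^c$ are connected. Let $\OCC{n}{d}$ count the odd cutsets which contain the origin and have exactly $n$ boundary edges. We prove the following.

\begin{thm}\label{thm:main}
There is an absolute constant $C$ such that, for every $d\ge2$ and all sufficiently large $n$ divisible by $2d$,
\[ 2^{\frac{n}{2d}\left(1+2^{-2d}\right)}\le \OCC{n}{d}\le 2^{\frac{n}{2d}\left(1+\frac{C\log d}{d}\right)} .\]
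The upper bound holds for every $n\ge1$.
\end{thm}

This implies the main theorem of Feldheim and Spinka~\cite[Theorem~1.1]{FS}, which has the same lower bound and has $C\log^{3/2}d/\sqrt d$ in place of $C\log d/d$.

For the lower bound we use the construction of~\cite{FS}, based on an idea of Peled~\cite{Peled}, in which two layers of bumps are placed on a flat slab. Our only change is to attach a tail to the slab at the outset. This produces every large multiple of $2d$ directly, so that the super-multiplicativity estimate of~\cite{FS} is not needed.

The main simplification is in the upper bound. An odd cutset corresponds to a maximal independent set $I$ of $\Z^d$ whose complement spans $n$ edges. We reveal $I$ on a periodic union $L$ of vertical lines which has density $1/d$ and contains a neighbor of every vertex. For a suitable translate of $L$, this requires naming only $O(n/d^2)$ edges, at an average cost of $O(\log d)$ bits each. Deleting the neighbors of $I\cap L$ from $\Z^d$ leaves a superset of $I$, a \emph{container}, with only $O(n/d)$ superfluous vertices. An induction on the number of superfluous vertices then counts the possibilities for $I$.

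\subsection{Discussion}

General cutsets with $n$ boundary edges number $d^{\Theta(n/d)}$, by results of Lebowitz--Mazel~\cite{LM} and Balister--Bollob\'as~\cite{BB}. Odd cutsets are the contours of the hard-core model and related systems; see Galvin--Kahn~\cite{GK}, Peled~\cite{Peled} and Peled--Samotij~\cite{PS}. The problem of counting them was posed in~\cite{Peled}.

The only earlier proof of the theorem of Feldheim and Spinka that we know of is their own, which uses the approximation method of Sapozhenko~\cite{Sap} (see Jenssen--Malekshahian--Park~\cite{JMP} for a recent refinement of this method). That proof builds a separating set with the help of Lov\'asz's covering theorem, converts it to an approximation using isoperimetry, refines the approximation twice, and then counts minimal vertex-covers. Here the first two stages are replaced by the averaging in Section~\ref{sec:lines}, and the remaining ones by the induction in Section~\ref{sec:count}.

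Several of our ingredients have precedents. Revealing $I$ on $L$ is close in spirit to the sparse exposure used by Hadas and Peled~\cite{HP} in their entropy analysis of the hard-core model. The sets $L$ are a variant of the perfect codes of Golomb and Welch~\cite{GW}, and singling out the boundary edges in one direction is an idea from~\cite{LM,BB}. Locating a boundary through a sparse, nearly connected subset goes back to~\cite{Sap}. Branching on a vertex of maximum degree is the method of Kleitman and Winston~\cite{KW}. Kahn and Park~\cite{KP} applied it to maximal independent sets in the hypercube, and our weighted form of it is related to the inequality for minimal vertex-covers in~\cite[Lemma~5.2]{FS}. What is new here is the construction of containers from lines, together with a choice of weights which handles all degrees in one step.

\subsection{Open problems}

It is shown in~\cite[Theorem~1.2]{FS} that $\mu(d):=\lim_{t\to\infty}\OCC{2dt}{d}^{1/t}$ exists; we neither use nor reprove this. Theorem~\ref{thm:main} gives
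\[ 2^{-2d}\le\log_2\mu(d)-1\le \frac{C\log d}{d} .\]
The question from~\cite{FS} of whether the middle quantity is exponentially small in $d$ remains open.

\subsection{Notation}

We write $\Even$ and $\Odd$ for the two parity classes of $\Z^d$, $e_1,\dots,e_d$ for the standard basis and $\dist$ for the graph distance. The direction $e_d$ is \emph{vertical}, and a vertical line is a \emph{column}. For $U\subset\Z^d$, let $N(U)$ be the set of vertices with a neighbor in $U$, let $U^+:=U\cup N(U)$, and let $\partial U$ be the set of boundary edges of $U$. For a single vertex we write $N(v)$ and $v^+$. A set is \emph{independent} if it spans no edge, and maximality refers to inclusion. We denote by $b(U)$ the number of edges with no endpoint in $U$. Finally, $\cC_n$ is the family of cutsets counted by $\OCC{n}{d}$.

\subsection{Odd sets and independent sets}

Note that $A^+$ is odd for every $A\subset\Even$. We need two further elementary facts, the first of which is also in~\cite[Lemma~1.3]{FS}. A \emph{run} of $S$ in direction $e_i$ is a maximal subset of $S$ of the form $\{v,v+e_i,\dots,v+je_i\}$.

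\begin{lemma}\label{lem:runs}
A finite odd set $S$ has exactly $|\partial S|/2d$ runs in each of the directions $e_1,\dots,e_d$.
\end{lemma}
\begin{proof}
A run begins and ends at odd vertices, so it has one more odd vertex than even vertices. The number of runs is therefore $|S\cap\Odd|-|S\cap\Even|$ in each direction. The boundary edges are the edges extending the runs, two for each run.
\end{proof}

For $S\subset\Z^d$, define
\[ I(S):=(S\cap\Even)\cup(S^c\cap\Odd) .\]
Clearly, $I(S)$ determines $S$.

\begin{lemma}\label{lem:independent}
For $S\in\cC_n$, the set $I(S)$ is a maximal independent set, and the edges with no endpoint in $I(S)$ are exactly those of $\partial S$. In particular, $b(I(S))=n$.
\end{lemma}
\begin{proof}
An edge outside $\partial S$ has exactly one endpoint in $I(S)$. An edge in $\partial S$ has none, since $S$ is odd. For maximality, it suffices that every vertex lies on an edge outside $\partial S$. This holds because $S$ and $S^c$ are connected and neither is a singleton ($S$ contains the origin, which is even, and hence its neighbors).
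\end{proof}

\subsection{Organization}

Section~\ref{sec:lower} contains the lower bound. Section~\ref{sec:upper} derives the upper bound from two propositions, which are proved in Sections~\ref{sec:count} and~\ref{sec:containers}.

\section{The lower bound}\label{sec:lower}

Fix $d\ge2$ and let $t:=n/2d$ be a large integer. In this section, $o(1)$ refers to $t\to\infty$.

Call a finite connected odd set containing the origin \emph{good} if its intersection with each column is an interval, possibly empty. Its \emph{width} is the number of columns it meets. The complement of a good set is connected: each of its vertices can move straight up or straight down, avoiding the set, until it leaves a box containing the set, and the complement of a box is connected. By Lemma~\ref{lem:runs}, every good set of width $t$ thus belongs to $\cC_n$. We construct one such set and then perturb it.

\smallskip\noindent\textbf{The slab and its tail.}
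Let $m$ be the largest even integer with $(2m+3)^{d-1}\le t-4d^2$. For $j=0,1,2$, put
\[ Q_j:=\Even\cap\big([-m+j,m-j]^{d-1}\times\{-j,j\}\big) .\]
Both $|Q_1|$ and $|Q_2|$ are $(1+o(1))(2m)^{d-1}=(1+o(1))t$. The slab $T_0:=Q_0^+$ is good and contains $[-m,m]^{d-1}\times\{0\}$. Its width $w$ is at most $(2m+3)^{d-1}\le t-4d^2$, so there are integers $k,p$ with
\[ t-w=(2d-2)k-p \qquad\text{and}\qquad 0\le p<2d-2<k .\]
Starting from $v_0:=me_1\in Q_0$, define even vertices $v_1,\dots,v_k$ by taking $k-p$ \emph{straight} steps $2e_1$ followed by $p$ \emph{diagonal} steps $e_1+e_d$. (Such steps are also used in~\cite[Section~2]{FS}.) Let $T_i:=T_{i-1}\cup v_i^+$.

Consider the half-space $H_i$ of points whose first coordinate is at least that of $v_i$. The only vertex of $v_i^+$ outside $H_i$ is $v_i-e_1$, which is adjacent to $v_{i-1}$ and so lies in $T_{i-1}$. Inside $H_i$, the set $v_i^+$ meets $2d-2$ columns, each in an interval. If step $i$ is straight, then $T_{i-1}\cap H_i$ is empty. If it is diagonal, then $i\ge2$ and $T_{i-1}\cap H_i=\{v_i-e_d\}\subset v_i^+$. Hence each $T_i$ is good, and the width grows by $2d-2$ in a straight step and by $2d-3$ in a diagonal one. So $T_k$ has width $t$.

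\smallskip\noindent\textbf{The bumps.}
Write vertices as $(x,j)\in\Z^{d-1}\times\Z$, and let $\sigma$ range over $\{-1,1\}$. For $A_1\subset Q_1$, let $Q_2(A_1)$ consist of those $(x,2\sigma)\in Q_2$ such that $(x',\sigma)\in A_1$ for all $2d-2$ neighbors $x'$ of $x$ in $\Z^{d-1}$. For any $A_2\subset Q_2(A_1)$, the set
\[ T_k\cup A_1^+\cup A_2^+ \]
is good and has width $t$. Indeed, each $(x,\sigma)\in A_1$ contributes only the two new vertices $(x,\sigma)$ and $(x,2\sigma)$, and each $(x,2\sigma)\in A_2$ then contributes only $(x,2\sigma)$ and $(x,3\sigma)$. In both cases an existing vertical run is lengthened by two. Different pairs $(A_1,A_2)$ give sets with different even vertices.

If $A_1$ is a uniformly random subset of $Q_1$, then $\E|Q_2(A_1)|=2^{2-2d}|Q_2|$. By Jensen's inequality,
\[ \OCC{n}{d}\ge 2^{|Q_1|}\,\E\, 2^{|Q_2(A_1)|}\ge 2^{|Q_1|+2^{2-2d}|Q_2|}=2^{t(1+2^{2-2d}+o(1))} .\]
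For large $t$, this is at least $2^{t(1+2^{-2d})}$. \qed

\section{The upper bound}\label{sec:upper}

By Lemma~\ref{lem:independent}, we may count the maximal independent sets $I(S)$ instead of the cutsets $S$. The first proposition bounds how many of them fit tightly in a given container.

\begin{prop}\label{prop:count}
Let $J\subset\Z^d$ and let $n,m\ge0$ be integers. The number of maximal independent sets $I$ of $\Z^d$ with $b(I)=n$, $I\subset J$ and $|J\setminus I|\le m$ is at most
\[ 2^{n/2d}\,(2d)^{m/2d} .\]
\end{prop}

The second says that few containers are needed.

\begin{prop}\label{prop:containers}
For every $n\ge1$, there is a family $\cJ$ of at most $(4d)^{80n/d^2}$ subsets of $\Z^d$ with the following property. For each $S\in\cC_n$, some $J\in\cJ$ satisfies $I(S)\subset J$ and $|J\setminus I(S)|\le 2n/d$.
\end{prop}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
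Applying Proposition~\ref{prop:count} with $m=\lfloor 2n/d\rfloor$ to each $J\in\cJ$ gives
\[ \OCC{n}{d}\le (4d)^{80n/d^2}\cdot 2^{n/2d}\,(2d)^{n/d^2}\le 2^{\frac{n}{2d}\left(1+\frac{162\log_2(4d)}{d}\right)} . \qedhere\]
\end{proof}

\section{Counting maximal independent sets in a given container}\label{sec:count}

In this section we prove Proposition~\ref{prop:count}. Fix $n$, put $\Delta:=2d\ge4$ and $\ell:=\log_2\Delta$, and let $\cI(J,m)$ be the family to be counted. It is empty unless $b(J)\le n$. It therefore suffices to show that, for every integer $m$ and every $J$ with $b(J)<\infty$,
\begin{equation}\label{eq:induction}
|\cI(J,m)|\le W(J,m):=2^{(n-b(J)+\ell m)/\Delta} .
\end{equation}

We use induction on $m$, the family being empty for $m<0$. Let $m\ge0$. We may assume that $b(J)\le n$, so that $W(J,m)\ge1$. If $J$ is independent, then no proper subset of $J$ is a maximal independent set, and \eqref{eq:induction} holds.

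Otherwise, let $k\ge1$ be the maximum degree of the subgraph induced by $J$, and let $v\in J$ attain it. An independent set avoids either $v$ or all of $N(v)$, so
\[ \cI(J,m)\subset\cI(J\setminus\{v\},m-1)\cup\cI(J\setminus N(v),m-k) .\]
Every vertex of $J$ has at least $\Delta-k$ neighbors outside $J$, so deleting $j$ vertices from $J$ increases $b(J)$ by at least $j(\Delta-k)$. The induction hypothesis now gives
\[ |\cI(J,m)|\le(q+q^k)\,W(J,m),\qquad\text{where } q:=2^{-(\Delta-k+\ell)/\Delta} .\]

It remains to check that $q+q^k\le1$. If $k\le\ell$, then $q\le1/2$ and we are done. If $\ell<k\le\Delta$, then
\[ k(\Delta-k+\ell)-\ell\Delta=(k-\ell)(\Delta-k)\ge0 ,\]
so $q^k\le2^{-\ell}=1/\Delta$. Also $q\le2^{-\ell/\Delta}\le4^{-1/\Delta}\le1-1/\Delta$, since $4^{-x}\le1-x$ on $[0,1/2]$ by convexity. This proves \eqref{eq:induction}. \qed

\section{Constructing containers}\label{sec:containers}

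In this section we prove Proposition~\ref{prop:containers}. We first show that a small set of boundary vertices lies on a short walk, and then that one such set determines a container.

\subsection{Preliminaries}

Fix $S\in\cC_n$ and write $I:=I(S)$. Let $B$ be the set of endpoints of the edges in $\partial S$. Let $h(v)$ be the number of boundary edges at $v$, so that $\sum_v h(v)=2n$. The first lemma is standard, and the proof is Tim\'ar's~\cite{Timar}.

\begin{lemma}\label{lem:connected}
The set $B$ is connected.
\end{lemma}
\begin{proof}
Let $F$ be the set of boundary edges within one component of $B$. A unit square contains an even number of boundary edges, and either all or none of them are in $F$. Modulo $2$, every closed walk in $\Z^d$ is a sum of unit squares, so it traverses $F$ an even number of times. Suppose that $f\in F$ and $f'\in\partial S\setminus F$. Joining $f$ to $f'$ by a path in $S$ and by a path in $S^c$ gives a closed walk which traverses $F$ once, a contradiction. Hence $F=\partial S$.
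\end{proof}

The next lemma is a local form of the fact that $n$ is at least of order $d^2$. Its starting point, inequality~\eqref{eq:edge}, is a well-known property of odd sets; see, e.g., \cite[Lemma~6.11]{FS}.

\begin{lemma}\label{lem:density}
For every $y\in B$, the sum of $h$ over the ball of radius $3$ around $y$ is at least $2d^2$. In particular, $n\ge d^2$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:independent}, the boundary edges are the edges with both endpoints outside $I$. Let $\{u,v\}$ be one of them. For each of the $2d$ unit vectors $s$, at least one of the adjacent vertices $u+s$ and $v+s$ is outside $I$. Thus
\begin{equation}\label{eq:edge}
h(u)+h(v)\ge2d\qquad\text{for all }\{u,v\}\in\partial S .
\end{equation}
In particular, some $u\in B$ with $\dist(u,y)\le1$ has $h(u)\ge d$. By maximality of $I$, this vertex has a neighbor $z\in I$. There are at least $d$ unit vectors $s$ with $u+s\notin I$. For each of them we also have $z+s\notin I$, so $\{u+s,z+s\}\in\partial S$. These edges are vertex-disjoint, as $u$ and $z$ have opposite parities, and their endpoints are within distance $3$ of $y$. Summing \eqref{eq:edge} over them proves the lemma.
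\end{proof}

\begin{lemma}\label{lem:walk}
For any $X\subset B$ and $y_0\in B$, there is a walk in $\Z^d$ which starts at $y_0$, visits all of $X$, and has at most $26(|X|+n/d^2-1)$ steps.
\end{lemma}
\begin{proof}
Extend $\{y_0\}$ to a maximal set $Y\subset B$ with pairwise distances at least $7$. The balls of radius $3$ around its points are disjoint, so $|Y|\le n/d^2$ by Lemma~\ref{lem:density}. Every vertex of $B$ is within distance $6$ of $Y$. As $B$ is connected, joining the points of $X\cup Y$ at distance at most $13$ gives a connected graph. Traverse a spanning tree of this graph from $y_0$, using each edge twice, and replace each edge by a shortest path in $\Z^d$.
\end{proof}

\subsection{From lines to containers}\label{sec:lines}

Partition $\Z^d$ into the $d$ classes
\[ L_a:=\{x\in\Z^d : x_1+2x_2+\dots+dx_d\equiv a \pmod d\},\qquad 0\le a<d .\]
Each class is a union of columns, and for every vertex $v$, each class contains exactly one of $v+e_1,\dots,v+e_d$.

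\begin{proof}[Proof of Proposition~\ref{prop:containers}]
We may assume that $\cC_n$ is non-empty, so that $n\ge d^2$. For $S\in\cC_n$ and $I=I(S)$, define
\[ X_a:=\{x\in L_a:\{x,x+e_d\}\in\partial S\}\qquad\text{and}\qquad J_a:=\Z^d\setminus N(I\cap L_a) .\]
Since $I$ is independent, $I\subset J_a$. Since $S$ is finite, a vertex $x\in L_a$ belongs to $S$ if and only if an odd number of $x,x+e_d,x+2e_d,\dots$ belong to $X_a$. Hence the pair $(a,X_a)$ determines $S\cap L_a$, and with it $I\cap L_a$ and $J_a$.

We choose $a$ by averaging. By Lemma~\ref{lem:runs}, there are $n/d$ vertical boundary edges, so
\[ \sum_a d\,|X_a|=n .\]
If $v\in J_a\setminus I$, then the vertex $v+e_i$ which lies in $L_a$ is not in $I$, so $\{v,v+e_i\}\in\partial S$. This edge determines both $v$ and $a$. Therefore
\[ \sum_a|J_a\setminus I|\le n .\]
Adding the two, we find an index $a=a(S)$ with $d|X_a|+|J_a\setminus I|\le2n/d$. In particular,
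\[ |X_a|\le 2n/d^2\qquad\text{and}\qquad|J_a\setminus I|\le2n/d .\]
Let $\cJ$ consist of the sets $J_{a(S)}$ for $S\in\cC_n$.

It remains to count the pairs $(a,X_a)$ which arise. Let $y_0=je_1$, with $j\ge0$, be the last vertex of the run of $S$ through the origin in direction $e_1$. Then $y_0\in B$. The vertices $0,e_1,\dots,je_1$ lie in different vertical runs, so $j<n/2d$ by Lemma~\ref{lem:runs}. Thus there are at most $n$ possibilities for $(a,y_0)$. By Lemma~\ref{lem:walk}, $X_a$ lies on a walk from $y_0$, which we may prolong to have exactly $K-1$ steps, where $K:=\lfloor78n/d^2\rfloor$. There are at most $(2d)^K$ such walks, and the vertex set of each has at most $2^K$ subsets. Hence
\[ |\cJ|\le n\,(4d)^{78n/d^2}\le(4d)^{80n/d^2} ,\]
where we used that $n=d^2x\le(4d)^{2x}$ for $x=n/d^2\ge1$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\begin{remark}
The argument also covers the larger class of sets in~\cite[Theorem~4.1]{FS}. For an integer $r\ge1$, call a set \emph{$r$-connected} if joining its points at distance at most $r$ makes it connected. Consider the finite odd sets $S$ with $|\partial S|=n$ and $\dist(0,S)\le r$ such that $S$ and $S^c$ are $r$-connected and have no isolated vertices in $\Z^d$. There are at most $2^{n/2d}d^{Crn/d^2}$ of them, for an absolute constant $C$.

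Lemmas~\ref{lem:independent} and~\ref{lem:density} remain valid, since they use connectivity only to exclude isolated vertices. Three changes are needed elsewhere. First, Lemma~\ref{lem:connected} now states that $B$ is $r$-connected. To see this, take $F$ from an $r$-connected component of $B$, and join $f$ to $f'$ by chains of paths of length at most $r$, each with both ends in $S$ or both ends in $S^c$. Each of these paths has an even number of boundary edges, all or none of them in $F$, so the same contradiction arises. Second, the distance $13$ in the proof of Lemma~\ref{lem:walk} becomes $r+12$. Third, if $0\notin S$, take $y_0$ to be a vertex of $S$ nearest to the origin, for which there are at most $(2d+1)^r$ possibilities.
\end{remark}

\end{document}
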